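# Theta-sheaves attached to cuspidal sheaves on orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective curve in characteristic $p>2$. Lysenko computed the fibres of the two irreducible perverse sheaves on the stack of metaplectic bundles that geometrize the Weil representation. These sheaves are theta-lifts from $O_1$. We extend his theorem to all orthogonal groups. The theta-lift from $O_m$ to $Sp_{2n}$, or to its double cover, of an irreducible cuspidal perverse sheaf is an irreducible perverse sheaf, and it determines the original sheaf. This holds for $n\ge m$ in general, and in the whole range $2n>m$ for sheaves defined over a finite field. Every fibre of the resulting intersection complex is therefore a theta integral. The condition $2n>m$ cannot be replaced by $2n\ge m$. We also show that the lift of a pure cuspidal sheaf is pure for all $m$ and $n$.

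## 1. Introduction

**1.1** Theta series transfer automorphic forms from $O_m$ to $Sp_{2n}$ or its metaplectic cover. For $m=1$ the geometric theory is due to Lysenko [L1]. He defined two perverse sheaves $\mathrm{Aut}_g,\mathrm{Aut}_s$ on the stack of metaplectic bundles as Goresky–MacPherson extensions. His main theorem says that their sum has a one-dimensional fibre at every bundle $M$, in a degree given by $\dim H^0(X,M)$. Thus the theta integral for $O_1$ computes an intersection complex exactly, with no correction on any stratum.

We prove the same statement for every $O_m$ and every irreducible cuspidal perverse sheaf, in the range described above. No Hecke property or condition on singular support is assumed.

**1.2** The lifting functors were introduced in [L1, Sect. 7]. For even orthogonal groups, their compatibility with Hecke functors is proved in [L2], and with Whittaker functors in [LL]. See [Me] for recent local results. The kernel of the functor is in general neither perverse nor a sum of shifted perverse sheaves [L2], and it is integrated over a non-proper stack. A priori the lift is only bounded above, as for the eigensheaves constructed in [L3]. To our knowledge, purity, perversity and irreducibility of the lifts of general cuspidal sheaves were not known.

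The classical counterparts are the results of Rallis [R], Li [Li] and Mœglin [Mo], and the inner product formula, proved over number fields in [GQT].

**1.3** The proof has three parts.

In Sect. 4 cuspidality is used to replace the theta integral by a direct image under a proper map. The stability condition is of the kind studied for gauged maps in [HH]. The use of a generic parabolic weight follows [CL], and properness is proved by the methods of Langton [La] and Faltings [F].

In Sect. 5 we estimate perverse degrees for $n\ge m$. The stratification used there comes from the doubling method of Piatetski-Shapiro and Rallis.

In Sects. 6 and 7 we descend to $2n>m$ by comparing norms of trace functions. We use Mœglin's description of theta-lifts as residues of Eisenstein series, and a variant of the affineness argument of Sawin and Templier [ST].

## 2. Main results

**2.1 Notation.** The field $k$ is algebraically closed of characteristic $p>2$. The curve $X$ is smooth, projective and connected, of genus $g$, with canonical bundle $\Omega$. Fix a square root $\mathcal E$ of $\Omega$, a point $x_0\in X$, and $\sqrt{-1}\in k$. We use $\bar{\mathbb Q}_\ell$-sheaves. A normalizing shift $[a]$ is always accompanied by the twist $(a/2)$, which we omit.

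Let $\mathrm{Bun}_{G_n}$ be the stack of rank $2n$ bundles $M$ with a symplectic form $\wedge^2M\to\Omega$, and let $d_n$ be its dimension. Let $\widetilde{\mathrm{Bun}}_{G_n}$ be the gerbe of square roots $\mathcal B$ of $\det R\Gamma(X,M)$. On the stratum $\dim H^0(X,M)=i$, comparison of $\mathcal B$ with $\det H^0(X,M)$ defines a rank one local system ${}_i\mathrm{Aut}$. By [L1, Theorem 1], the sheaf $\mathrm{Aut}=\mathrm{Aut}_g\oplus\mathrm{Aut}_s$ restricts there to ${}_i\mathrm{Aut}[d_n-i]$.

**2.2** Put $H=O_m$, so that $\mathrm{Bun}_H$ classifies rank $m$ bundles $W$ with a nondegenerate symmetric $\mathcal O$-valued form. Set $\mathcal D(V)=\det R\Gamma(X,V\otimes\mathcal E)$ and trivialize $\mathcal D(\mathcal O)$. Deligne's Riemann–Roch isomorphism [D] gives
$$\mathcal D(V\otimes W)\simeq \mathcal D(V)^{\operatorname{rk}W}\otimes\mathcal D(W)^{\operatorname{rk}V}\otimes\langle\det V,\det W\rangle, \tag{1}$$
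where $\langle\,,\rangle$ is the Deligne pairing. Taking $V=M\otimes\mathcal E^{-1}$, we get a map
$$\tilde\tau:\widetilde{\mathrm{Bun}}_{G_n}\times\mathrm{Bun}_H\to\widetilde{\mathrm{Bun}}_{G_{nm}},\qquad (M,\mathcal B,W)\mapsto(M\otimes W,\ \mathcal B^m\otimes\mathcal D(W)^n).$$
The *theta-lift* of a complex $K$ on $\mathrm{Bun}_H$ is
$$F_n(K)=\mathrm{pr}_{1!}(\tilde\tau^*\mathrm{Aut}\otimes \mathrm{pr}_2^*K)[d_n-d_{nm}].$$
For $m$ even it descends to $\mathrm{Bun}_{G_n}$.

Consider the stack of pairs $(W,R)$, where $R\subset W$ is a nonzero isotropic subbundle. Let $\mathfrak p(W,R)=W$ and $\mathfrak q(W,R)=(R,R^\perp/R)$. A bounded constructible complex $K$ is *cuspidal* if $\mathfrak q_!\mathfrak p^*$ kills $K$ and its Verdier dual $\mathbb DK$. (These two conditions are related by hyperbolic localization, cf. [DG].) For $m=1$ every complex is cuspidal. For $m=3$, Drinfeld's eigensheaves for $PGL_2$ give examples.

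**2.3** Let ${}_i\mathrm{Bun}_H(M)$ be the locus of $W$ with $\dim H^0(X,M\otimes W)=i$.

**Theorem 1.** *Let $K$ be an irreducible cuspidal perverse sheaf on $\mathrm{Bun}_{O_m}$. Assume one of the following:*

*(a) $n\ge m$;*

*(b) $2n>m$, $k=\bar{\mathbb F}_p$, and $K$ is defined over a finite field.*

*Then $F_n(K)$ is an irreducible perverse sheaf, and non-isomorphic such $K$ have non-isomorphic lifts. The fibre of this intersection complex at any point $(M,\mathcal B)$ has a finite filtration with graded pieces*
$$R\Gamma_c\big({}_i\mathrm{Bun}_H(M),\ K\otimes\tilde\tau^*{}_i\mathrm{Aut}\big)[d_n-i],\qquad i\ge0 .$$

The last assertion follows from the first by base change and 2.1.

For $m=1$, the component of $W=\mathcal O$ is $B\mu_2$, and its two irreducible sheaves lift to $\mathrm{Aut}_g$ and $\mathrm{Aut}_s$. The element $-1\in O_1$ acts on ${}_i\mathrm{Aut}$ by $(-1)^i$. So this case is [L1, Theorem 1], including its parity statement. We use that case to describe the kernel.

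**Theorem 2.** *Let $m,n$ be arbitrary and $K$ cuspidal. Then $F_n(K)$ is bounded on every open substack of finite type, and it is pure of weight $w$ if $K$ is. If $k=\bar{\mathbb F}_p$ and $K$ is irreducible, perverse and defined over a finite field, then $F_n(K)=0$ for $2n<m-2$.*

In 7.3 we show that Theorem 1 fails for $(m,n)=(2,1)$, and that it fails without cuspidality. We do not know whether the finite field of definition is necessary when $m/2<n<m$.

## 3. Fourier coefficients for the Siegel parabolic

**3.1 Lemma 1.** *All cuspidal complexes vanish outside a fixed open substack $\mathcal U\subset\mathrm{Bun}_H$ of finite type.*

*Proof.* If $\mu_{\max}(W)$ is large, the Harder–Narasimhan polygon of $W$ has a large break. This gives an isotropic $R\neq0$ with $H^1(R\otimes R^\perp/R)=H^1(\wedge^2R)=0$. The fibre of $\mathfrak q$ through $(W,R)$ is then the classifying stack of a connected unipotent group. Hence $K_W=0$. $\square$

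The same argument applies to unramified cusp forms over any finite field of definition.

**3.2** Let $b$ be large and $e\ge nb$. Let $\mathcal N$ be the stack of rank $n$ bundles $L$ with $\deg L=-e$ and $\mu_{\max}(L)\le-b$. It is smooth, irreducible and of finite type.

Let $\mathcal V\to\mathcal N$ be the vector bundle with fibre $\mathrm{Hom}(\mathrm{Sym}^2L,\mathcal O)$, and let $\mathcal P$ be its dual. Then $\mathcal P$ classifies symplectic bundles with a lagrangian subbundle $L\otimes\Omega$. There is a smooth map $\nu:\mathcal P\to\widetilde{\mathrm{Bun}}_{G_n}$, given by $\mathcal B=\det R\Gamma(X,L^*)$ [L1, 5.1].

Given $b$ and an open substack of finite type, one can choose $e$ so that the image of $\nu$ contains it. Indeed, all members of a bounded family of symplectic bundles contain a line subbundle $A$ of any fixed sufficiently negative degree. The bundles $A^\perp/A$ again form a bounded family, and one iterates.

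Let $\mathcal Y$ classify triples $(L,W,t)$ with $L\in\mathcal N$, $W\in\mathrm{Bun}_H$ and $t:L\to W$. Define
$$\pi:\mathcal Y\to\mathcal V,\qquad \pi(L,W,t)=(L,t^*t).$$
We take $b$ so large that, for $W\in\mathcal U$, the bundle $L^*\otimes W$ is globally generated with vanishing $H^1$. Then $\mathcal Y_{\mathcal U}$ is a vector bundle over $\mathcal N\times\mathcal U$. Its fibres $\mathcal Y_W$ over $\mathcal U$ are irreducible of dimension
$$\delta=\dim\mathcal N+\chi(L^*\otimes W)=me+O(1).$$
Here and in Sect. 5, $O(1)$ is bounded independently of $b$ and $e$.

Let $\epsilon$ be the quadratic local system on $\mathcal N\times\mathrm{Bun}_H$ defined by $\langle\det(L^*\otimes\mathcal E^{-1}),\det W\rangle$ and $(\det W)^2\simeq\mathcal O$. Put
$$\Psi(K)=\pi_!(K\otimes\epsilon)[\delta].$$
We suppress $*$-pullbacks from the notation. For $K$ vanishing outside $\mathcal U$ and $b$ large,
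$$\nu^*F_n(K)[\dim\mathcal P-d_n]\simeq \mathrm{Four}_\psi\,\Psi(K). \tag{2}$$

This is the description of $\mathrm{Aut}$ as a Gauss integral [L1, Proposition 7], applied to the lagrangian $L\otimes\Omega\otimes W\subset M\otimes W$. The factor $\epsilon$ compares the two square roots of $\det R\Gamma(X,M\otimes W)$, by (1). The two trivializations of the square of their ratio agree up to a locally constant scalar. Indeed, they are defined for all $L$, and regular functions on the full stacks of bundles are locally constant.

**3.3** Let $\sigma$ be the quadratic local system on $\mathrm{Bun}_H$ defined by $\det W_{x_0}$. Tensoring with $\sigma$ preserves cuspidality. For fixed $L$ one has $\epsilon\simeq\sigma^{\chi(L^*)}$.

Write the Harder–Narasimhan slopes of $M\otimes\mathcal E^{-1}$ as $\pm\lambda_i$, with $\lambda_1\ge\dots\ge\lambda_n\ge0$. Put $\gamma_i=\lambda_i-\lambda_{i+1}$, where $\lambda_{n+1}=0$.

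If $\gamma_i$ exceeds a suitable constant, then $M\simeq M'\oplus R\oplus(R^*\otimes\Omega)$ with $\operatorname{rk}R=i$ and $\mu_{\min}(R)\ge b$. Apply (2) with $L=L'\oplus R^*$, where $L'\otimes\Omega\subset M'$ is a very negative lagrangian. The integrand is constant along $\mathrm{Hom}(R^*,W)$. So, up to a shift,
$$F_n(K)_M\simeq F_{n-i}(K\otimes\sigma^{\chi(R)})_{M'} . \tag{3}$$

## 4. A proper model

In this section $m,n$ are arbitrary and $b$ is large.

**Proposition 1.** *Let $K$ be cuspidal. Then $\Psi(K)$ is bounded, and it is pure of weight $w$ if $K$ is. Moreover, $\mathbb D\Psi(K)$ is a direct summand of a finite sum of complexes $\Psi(\mathbb DK\otimes\sigma^i)[2j]$ with $j\ge0$.*

**4.1** Put $h=\lfloor m/2\rfloor$. Let $\rho:\mathcal{F}l\to\mathrm{Bun}_H$ classify isotropic flags $F_1\subset\dots\subset F_h\subset W_{x_0}$ with $\dim F_i=i$. Put $\mathcal Y'=\mathcal Y\times_{\mathrm{Bun}_H}\mathcal Fl$.

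Give $F_i/F_{i-1}$ the weight $2^{-i-1}$ and $F_{i-1}^\perp/F_i^\perp$ the opposite weight. Give $F_h^\perp/F_h$ the weight $0$. Such a parabolic bundle is the same as an orthogonal bundle $E$ of fixed local type on the root stack $\mathfrak X$ of order $2^{h+1}$ at $x_0$. The bundle $W$ is the direct image of $E(\frac12x_0)$.

Subbundles of $E$ and $W$ correspond, and their degrees differ by less than $1/2$. For a nonzero isotropic subbundle, the difference is a nonempty signed sum of distinct numbers $2^{-i-1}$. Therefore:

$$\textit{a nonzero isotropic subbundle of }E\textit{ has nonzero degree.} \tag{4}$$

Put $L_1=L(-\frac12x_0)$. View $t$ as a map $L_1\to E$, and let $u=t^*:E\to L_1^*$. Call any diagram of bundles $L_1\xrightarrow{t}E\xrightarrow{u}L_1^*$ on $\mathfrak X$ *semistable* if

- (S1) every subsheaf of $\ker u$ has degree $\le0$;
- (S2) every quotient of $\operatorname{coker}t$ has degree $\ge0$.

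On $\mathcal Y'$ the two conditions are equivalent by duality. By properness of Quot schemes they define an open substack $\mathcal Y^s\subset\mathcal Y'$. It is of finite type, because a semistable subbundle of $E$ of slope greater than $\mu_{\max}(L_1^*)$ lies in $\ker u$.

**Lemma 2.** *The map $\mathcal Y^s\to\mathcal Fl$ is smooth of relative dimension $\delta$.*

*Proof.* The obstruction space is the cokernel of $\mathrm{Ext}^1(L,L)\to\mathrm{Ext}^1(L,W)$. Its dual consists of the maps $\xi:W\to L\otimes\Omega$ with $\xi t=0$. If $\xi\ne0$, the image of $\xi^*$ lies in $\ker t^*$ and has slope at least $b-2g+2$. This contradicts (S1). $\square$

**4.2 Lemma 3.** *The map $\pi^s:\mathcal Y^s\to\mathcal V$ is proper with finite diagonal.*

*Proof.* The diagonal is affine, so it suffices to check the valuative criteria. Let $D$ be a complete discrete valuation ring over $k$, with algebraically closed residue field and uniformizer $\varpi$. Take a $D$-point of $\mathcal V$ and a lift of its generic point to $\mathcal Y^s$.

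Let $\eta$ be the generic point of the special fibre of the regular surface $\mathfrak X_D$. Extensions $E_\Lambda$ of the given vector bundle correspond to $\mathcal O_\eta$-lattices $\Lambda$. Call $\Lambda$ *admissible* if $t$ and $u$ extend, that is, if $t(L_\eta)\subset\Lambda$ and $u(\Lambda)\subset L_\eta^*$. Such lattices exist because $ut$ extends. They are closed under sums, intersections and duals. A bar will denote the special fibre.

**Step 1.** *There is an admissible lattice with semistable special fibre.*

Start with any admissible extension $E$. Let $R\subset\bar E$ be the smallest subsheaf of $\ker u$ of maximal degree. It is saturated. If $R\ne0$, define $E\subset E'\subset\varpi^{-1}E$ by $E'/E=\varpi^{-1}R$. Then $E'$ is admissible, and there is an exact sequence
$$0\to\bar E/R\to\bar E'\to R\to0 .$$
On $\bar E/R$ the new map $u$ is induced by the old one. So the corresponding subsheaf $R'\subset\bar E'$ has $\deg R'\le\deg R$, and equality forces $R'\to R$ to be onto.

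Suppose the process never stops. Then the maps $R'\to R$ are eventually isomorphisms. Number the extensions $E^{(0)},E^{(1)},\dots$ from that point on. The sheaves
$$\varpi^jE^{(j)}/\varpi^jE^{(0)}\subset E^{(0)}/\varpi^jE^{(0)}$$
are compatible subbundles lifting $R$, and they are killed by $u$. By Grothendieck's existence theorem they give a subbundle contradicting (S1) on the generic fibre. So the process stops, and (S1) holds.

The dual process achieves (S2), and it preserves (S1). Indeed, each of its steps gives a sequence $0\to Q\to\bar E'\to\ker(\bar E\to Q)\to0$ compatible with $u$, in which all Harder–Narasimhan slopes of $Q$ are negative.

**Step 2.** *Semistable lattices maximize a height.*

Define $\mathrm{ht}(\Lambda)$, up to a constant, by
$$\mathrm{ht}(\Lambda')-\mathrm{ht}(\Lambda)=\deg(E_{\Lambda'}/E_\Lambda)\qquad(\Lambda\subset\Lambda').$$
Here degree is extended additively to sheaves supported on the special fibre. Since $\deg\bar E=0$, we have $\mathrm{ht}(\varpi\Lambda)=\mathrm{ht}(\Lambda)$.

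Duality reverses inclusions and changes the sign of the degree of the quotient. So $\mathrm{ht}(\Lambda^\vee)-\mathrm{ht}(\Lambda)$ is constant, and it is zero because duality is an involution. Finally, $E_\Lambda+E_{\Lambda'}$ has finite colength in $E_{\Lambda+\Lambda'}$, so
$$\mathrm{ht}(\Lambda+\Lambda')+\mathrm{ht}(\Lambda\cap\Lambda')\ge \mathrm{ht}(\Lambda)+\mathrm{ht}(\Lambda'). \tag{5}$$

We claim that an admissible $\Lambda$ is semistable if and only if it has maximal height among admissible lattices. The modifications of Step 1 increase the height, which gives one implication.

Conversely, let $\Lambda$ be semistable and let $\Lambda'\supset\Lambda$ be admissible. Filter $E_{\Lambda'}/E_\Lambda$ by the kernels of the powers of $\varpi$. The graded pieces embed in $\ker u\subset\bar E_\Lambda$, so $\mathrm{ht}(\Lambda')\le\mathrm{ht}(\Lambda)$. Dually, the same holds for $\Lambda'\subset\Lambda$. By (5) it holds for every admissible $\Lambda'$.

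**Step 3.** *Existence of a self-dual semistable lattice.*

Take $\Lambda$ of maximal height. By (5) we may replace it by $\Lambda\cap\Lambda^\vee$, so assume $\Lambda\subset\Lambda^\vee$. Let $c$ be minimal with $\varpi^c\Lambda^\vee\subset\Lambda$.

If $c\ge2$, put $\Lambda_1=\Lambda+\varpi^{c-1}\Lambda^\vee$. Then $\Lambda\subsetneq\Lambda_1\subset\Lambda_1^\vee\subset\Lambda^\vee$, so $\Lambda_1$ is admissible. Also $\Lambda\cap\varpi^{c-1}\Lambda^\vee=\varpi^{c-1}\Lambda_1^\vee$. By (5), $\Lambda_1$ has maximal height. Repeating this, we reach $c\le1$.

If $c=1$, adjoin $\sqrt\varpi$. Semistability is preserved, and the same step with $c=2$ now gives a self-dual lattice. Its form is perfect in codimension one, hence everywhere. The local type at $x_0$ is constant in families. So we obtain the required point of $\mathcal Y^s$.

**Step 4.** *Uniqueness.*

Let $\Lambda\ne\Lambda'$ be self-dual, admissible and semistable. Take $c\ge1$ minimal with $\varpi^c\Lambda'\subset\Lambda$. The image of $\varpi^c:\bar E_{\Lambda'}\to\bar E_\Lambda$ is nonzero, isotropic, and contained in $\ker u$. It is also a quotient of $\operatorname{coker}t$ for $\Lambda'$, so its degree is $\ge0$. By (4) its saturation has positive degree. This contradicts (S1). $\square$

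**4.3 Lemma 4.** *If $K$ is cuspidal, the direct image with compact supports of $K\otimes\epsilon$ from $\mathcal Y'-\mathcal Y^s$ to $\mathcal V$ is zero.*

*Proof.* At an unstable point, let $R\subset\ker u$ be the part of the Harder–Narasimhan filtration with positive slopes. Since $\mathrm{Hom}(R,R^*)=0$, it is isotropic. The map $t$ lands in $R^\perp$ and induces $\bar t:L\to W_0=R^\perp/R$.

Among isotropic subbundles orthogonal to $t(L)$, the subbundle $R$ is characterized by two conditions: its parabolic slopes are positive, and $(W_0,\bar t)$ satisfies (S1) for the induced parabolic structure. This uses that $E/R^\perp=R^*$ has negative slopes.

Stratify the unstable locus by the degree and rank of $R$ and by the position of $R_{x_0}$ relative to the flag. Only finitely many strata meet the preimage of $\mathcal U$. By properness of Quot schemes and uniqueness of $R$, adding $R$ to the data changes a stratum by a universal homeomorphism.

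Now map a stratum to the stack of collections $(L,R,W_0,\bar t)$ together with the induced flags in $R_{x_0}$ and $W_{0,x_0}$. The map to $\mathcal V$, the local system $\epsilon$, and the two conditions above depend only on this collection. Each fibre is obtained from a fibre of $\mathfrak q$ by two further choices.

- One chooses a flag in $W_{x_0}$ with given position and given induced flags. These form an orbit of a connected unipotent group, hence an affine space.
- One chooses a lift $t$ of $\bar t$. The underlying bundle $R$ on $X$ has $\mu_{\min}(R)>-1$, so $\mathrm{Ext}^1(L,R)=0$. The lifts therefore form a torsor under $\mathrm{Hom}(L,R)$.

So the cohomology with compact supports of each fibre is a shift of a fibre of $\mathfrak q_!\mathfrak p^*K=0$. $\square$

*Proof of Proposition 1.* Let $N$ be the relative dimension of $\rho$. Then $\rho_!\bar{\mathbb Q}_\ell=\bigoplus_{j=0}^N\mathcal R_j[-2j]$. Each $\mathcal R_j$ is a sum of copies of $\bar{\mathbb Q}_\ell$ and $\sigma$, and $\mathcal R_0$ contains $\bar{\mathbb Q}_\ell$. By Lemma 4,
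$$\bigoplus_j\Psi(K\otimes\mathcal R_j)[N-2j]\simeq\pi^s_!(K\otimes\epsilon)[\delta+N].$$

For a proper map with finite diagonal, the functors $\pi^s_!$ and $\pi^s_*$ agree on $\bar{\mathbb Q}_\ell$-complexes and preserve boundedness [O]. By Lemmas 2 and 3, the right side is therefore bounded, commutes with duality, and preserves purity. It contains $\Psi(K)[N]$ as a direct summand, and all the assertions follow. $\square$

The Fourier transform preserves boundedness and purity. So (2) gives the first assertion of Theorem 2.

## 5. The stable range

In this section $n\ge m$.

**5.1** Let $\mathcal V_r\subset\mathcal V$ be the locus of forms of generic rank $r$. The image of $\pi$ lies in the union of the $\mathcal V_r$ with $r\le m$.

Over $\mathcal V_m$ the map $t$ is generically surjective, so every flag is semistable. Hence $\pi$ is proper and representable there. For $(L,\beta)\in\mathcal V_m$ put $\bar L=L/\ker\beta$. The fibre of $\pi$ consists of the self-dual bundles $W$ with $\bar L\subset W\subset\bar L^*$.

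Let $\mathcal V^\circ\subset\mathcal V$ be the open locus of forms that have generic rank $\ge m$ and rank $\ge m-1$ at every point of $X$. Put $\mathcal Y^\circ=\pi^{-1}(\mathcal V^\circ)$. On $\mathcal V^\circ\cap\mathcal V_m$ the torsion sheaf $\bar L^*/\bar L$ is locally cyclic, so there is at most one $W$. Thus $\mathcal Y^\circ\to\mathcal V^\circ$ is a universal homeomorphism onto a closed substack.

The open substack $\mathcal Y^\circ$ meets $\mathcal Y_W$ for each $W\in\mathcal U$. Indeed, the matrices $t\in\mathrm{Hom}(k^n,k^m)$ with $\operatorname{rk}t^*t\le m-2$ form a subset of codimension $\ge2$, and $L^*\otimes W$ is globally generated.

We will use one more observation. For a fixed bundle $I$, the stack of generically surjective maps $L\to I$ with $L\in\mathcal N$ is smooth of dimension
$$\dim\mathcal N+\chi(L^*\otimes I), \tag{6}$$
because $\mathrm{Ext}^1(L,L)\to\mathrm{Ext}^1(L,I)$ is onto.

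**5.2 Proposition 2.** *Let $K$ be a cuspidal perverse sheaf. For $b$ sufficiently large, the $*$-restriction of $\Psi(K)$ to $\mathcal V-\mathcal V^\circ$ lies in negative perverse degrees.*

*Proof.* **Step 1.** *Forms of rank $m$.*

Fix $W\in\mathcal U$. Consider the self-dual bundles $W'$ in the generic fibre of $W$ with $\dim W/(W\cap W')=a\ge1$. They form a family of dimension at most $(m-1)a$. Indeed, an orbit $\mathrm{Gr}^\lambda$ in the affine Grassmannian has dimension $\sum(m-2i)\lambda_i\le(m-2)\sum|\lambda_i|$, and there are at most $a$ points of modification.

By (6), the triples $(L,t,W')$ with $W'\neq W$ and $t:L\to W\cap W'$ generically surjective have dimension at most
$$\max_{a\ge1}\big(\delta-na+(m-1)a\big)\le\delta-1 .$$

Stratify $\mathcal V_m-\mathcal V^\circ$ by the dimension $f$ of the fibre of $\pi$. The preimage of a stratum in $\mathcal Y_W$ has dimension at most $\delta-f-1$. For $f\ge1$ this follows from the bound just proved, and for $f=0$ from 5.1.

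For a map with fibres of dimension $\le c$, both $*$-pullback and $!$-pushforward raise perverse degrees by at most $c$ [BBD, 4.2.4]. So on this stratum $\Psi(K)$ lies in degrees at most $(\delta-f-1)-\delta+f=-1$.

**Step 2.** *A dimension estimate.*

For $\mathcal S\to\mathcal Y_{\mathcal U}$ representable of finite type, let $\Psi_{\mathcal S}$ be the $!$-direct image of $K\otimes\epsilon[\delta]$ from $\mathcal S$ to $\mathcal V$. At a point where the fibre of $\mathcal S$ has dimension $f$, this complex lies in degrees $\le2f-me+O(1)$. Such points form a set of dimension at most $\dim(\mathcal S\times_{\mathcal V}\mathcal S)-2f$. So $\Psi_{\mathcal S}$ lies in perverse degrees at most
$$\dim(\mathcal S\times_{\mathcal V}\mathcal S)-me+O(1). \tag{7}$$

A point of $\mathcal Y_{\mathcal U}\times_{\mathcal V}\mathcal Y_{\mathcal U}$ is a map $(t,t'):L\to\mathbb W=W\oplus W'$ with isotropic image, where the form on $W'$ is negated. Let $J$ be the saturation of the image, of rank $\varrho\le m$ and degree $-d$. Then $-O(1)\le d\le e$, because $\mathbb W$ lies in a bounded family and subsheaves of $L$ have degree $\le0$.

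The isotropic subbundles of $\mathbb W$ of this rank and degree form a scheme of dimension at most $(2m-\varrho-1)d+O(1)$. Indeed, the pullback to $X$ of the vertical tangent bundle of the isotropic Grassmannian has degree $(2m-\varrho-1)d$. It is a quotient of $\wedge^2\mathbb W$, so its $H^1$ has bounded dimension.

By (6), the stratum with invariants $(\varrho,d)$ has dimension at most
$$\varrho e-nd+(2m-\varrho-1)d+O(1)=me-(m-\varrho)(e-d)-(n-m+1)d+O(1).$$
Since $n\ge m$, this is at most
$$me-e+O(1)\quad\text{if }\varrho<m,\qquad\quad me-d+O(1)\quad\text{if }\varrho=m. \tag{8}$$

Suppose $\varrho=m$. Then $J=J^\perp$, so $R=t(L)^\perp\subset W$ equals $J\cap W$ and is isotropic. Since $J/R$ embeds in $W'$, we also have $d\ge-\deg R-O(1)$.

**Step 3.** *Forms of rank $r<m$.*

Stratify the preimage of $\mathcal V_r$ in $\mathcal Y_{\mathcal U}$ as follows. Let $\mathcal S_*$ be the locus where $R=t(L)^\perp$ is not isotropic. Let $\mathcal S_a$ be the locus where $R$ is isotropic of degree $a$. In the second case $R$ has rank $s=(m-r)/2\ge1$.

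By (7) and (8), $\Psi_{\mathcal S_*}$ lies in degrees $\le-e+O(1)$, and $\Psi_{\mathcal S_a}$ lies in degrees $\le\max(-e,a)+O(1)$. So for large $b$ only the strata with $a\ge-a_0$ remain, where $a_0$ is independent of $b$ and $e$.

The isotropic subbundles of degree $\ge-a_0$ in bundles $W\in\mathcal U$ form a bounded family. Increase $b$ so that $\mathrm{Ext}^1(L,R)=0$ for all of them.

For $a\ge-a_0$, let $\bar{\mathcal S}_a$ classify $(L,W,R,t)$, where $W\in\mathcal U$, the subbundle $R\subset W$ is isotropic of rank $s$ and degree $a$, and $t:L\to R^\perp$ induces a generically surjective map $\bar t:L\to R^\perp/R$.

The map $\bar{\mathcal S}_a\to\mathcal V$ factors through the stack of collections $(L,R,R^\perp/R,\bar t)$. Each fibre over that stack is a $\mathrm{Hom}(L,R)$-torsor over the part of a fibre of $\mathfrak q$ lying over $\mathcal U$. By cuspidality, $\Psi_{\bar{\mathcal S}_a}=0$.

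The open part of $\bar{\mathcal S}_a$ where $t:L\to R^\perp$ is generically surjective is universally homeomorphic to $\mathcal S_a$. Its complement $\mathcal T_a$ maps to $\mathcal S_*$, with fibres of dimension $O(1)$. By (7) and (8),
$$\Psi_{\mathcal S_a}\simeq\Psi_{\mathcal T_a}[-1]$$
lies in degrees $\le-e+O(1)$. These are negative for large $b$. $\square$

**5.3** *Proof of Theorem 1(a).* Apply Proposition 2 to $K$, $\mathbb DK$ and $\mathbb DK\otimes\sigma$. By Proposition 1, both $\Psi(K)$ and $\mathbb D\Psi(K)$ restrict to $\mathcal V-\mathcal V^\circ$ in negative perverse degrees.

The map $\mathcal Y^\circ\to\mathrm{Bun}_H$ is smooth, with nonempty connected fibres over $\mathcal U$. By 5.1, $\Psi(K)|_{\mathcal V^\circ}$ is therefore an irreducible perverse sheaf which determines $K$. The degree bounds say that $\Psi(K)$ is its Goresky–MacPherson extension.

By (2), the shifted pullback $\nu^*F_n(K)$ is irreducible and perverse, and it determines $K$. The image of the smooth map $\nu$ can be made to contain any open substack of finite type. The theorem follows in case (a). $\square$

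## 6. Estimates over finite fields

**6.1** From now on $k=\bar{\mathbb F}_p$, and we identify $\bar{\mathbb Q}_\ell$ with $\mathbb C$. All data are defined over a sufficiently large field $\mathbb F_{q_0}$, and $q$ tends to infinity through powers of $q_0$. A quantity is *negligible* if it is $O(q^{-A})$ for every $A$. By [Laf1], an irreducible perverse sheaf defined over a finite field may be normalized to be pure of weight zero.

Norms of functions on stacks are taken with the weights $1/|\mathrm{Aut}|$. A subscript $\mathcal M$ means restriction to an open substack $\mathcal M$ of finite type.

Let $P\neq0$ be a bounded complex on $\mathcal M$, pure of weight zero, with trace function $f_P$. Let $i$ be its top perverse degree, and let $n_\alpha$ be the geometric multiplicities in ${}^pH^iP$. The orthogonality relations [K, Sect. 1.7] give
$$\limsup_q\ q^{-i}\|f_P\|^2_{\mathcal M}=\sum n_\alpha^2 . \tag{9}$$
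They apply here because $\mathcal M$ is a quotient of a scheme by a connected group.

Call a Satake parameter at $x$ *small* if its eigenvalues in the standard representation have absolute value at most $q_x^{1/4}$.

**Lemma 5.** *Let $P$ be a perverse sheaf, pure of weight zero, on $\mathrm{Bun}_H$ or $\mathrm{Bun}_{G_j}$, or a genuine such sheaf on $\widetilde{\mathrm{Bun}}_{G_j}$. Assume that $P$ vanishes outside an open substack $\mathcal M$ of finite type. Let $f'$ be the projection of $f_P$ onto a sum of $L^2$ Hecke eigenspaces whose parameters at $x_0$ are not small. Then $\|f'\|$ is negligible.*

*Proof.* Let $S$ be a spherical perverse sheaf of weight zero on the affine Grassmannian at $x_0$, genuine in the metaplectic case. Let $\mathrm H_S$ be its Hecke functor. The constants $C$ below do not depend on $S$.

**Step 1.** Choose $y\ne x_0$. Enlarging $\mathcal M$, assume that it is defined by $H^0(E(-cy))=H^1(E(cy))=0$, where $E$ is the underlying vector bundle. Fix $E\in\mathcal M$. Let $\mathrm{Gr}_E$ classify its modifications $E'$ at $x_0$, and let $\mathrm{Gr}_E^{\mathcal M}$ be the locus $E'\in\mathcal M$. Then
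$$\mathrm H_S(P)_E=R\Gamma_c(\mathrm{Gr}_E^{\mathcal M},S\otimes P).$$

The complex $S\otimes P$ lies in perverse degrees $\ge-C$. Indeed, after passing to a fixed smooth atlas of $\mathcal M$, it is the restriction of an exterior product to a graph. That graph is locally cut out by a bounded number of equations.

Choose a basis of $E(cy)/E(-cy)$. For each coordinate quotient $Q$ of dimension $\chi(E(cy))$, consider the locus where $R\Gamma(X,E'(cy))\to Q$ is a quasi-isomorphism. It is the nonvanishing locus of a section of the ample determinant bundle, so it meets the support of $S$ in an affine scheme. The union of these loci is $\mathrm{Gr}_E^{\mathcal M}$, and their number is bounded.

By Artin's vanishing theorem and the Čech spectral sequence, $\mathrm H_S(P)_E$ lies in degrees $\ge-C$.

**Step 2.** Hence $\mathrm H_S(P)|_{\mathcal M}$ lies in perverse degrees $\ge-C$. It is a projective direct image of a pure perverse sheaf. By relative hard Lefschetz [BBD], it also lies in perverse degrees $\le C$. So its traces are $O_S(q^C)$.

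Let $T_i$ be the Hecke operator of the $i$-th exterior power of the standard representation. By the Satake equivalence ([L1, Theorem 3] in the metaplectic case), $(T_i^*T_i)^N$ comes, up to sign, from such an $S$. Therefore
$$\|T_i^Nf_P\|^2=O_N(q^C),$$
with $C$ independent of $N$. On an eigenspace whose parameter is not small, some $T_i$ has an eigenvalue of absolute value at least $q^{1/4}-1$. So $\|f'\|^2=O_N(q^{C-N/2})$ for every $N$. $\square$

**6.2** The groupoid $\mathrm{Bun}_H(\mathbb F_q)$ is a disjoint union of adelic double quotients for groups $O(V)$. The everywhere unramified quadratic space $V$ is determined by its discriminant character $\chi$.

Write $\theta_j$ for the operator on functions corresponding to $F_j$. Formula (2) is the Schrödinger model, with $\epsilon$ giving the factor $\chi(\det)$. Thus $q^{d_j/2}\theta_j$ is, up to sign, the classical theta-lift for the unramified vector.

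We use three classical facts about an unramified cuspidal Hecke eigenform $f$ on $O(V)$. Write $c(f)$ for its Satake parameter at a place $x$, and $S_a$ for the matrix $\mathrm{diag}(q_x^{a/2},q_x^{a/2-1},\dots,q_x^{-a/2})$.

**(A)** If $c(f)$ is small at $x_0$, it is small at every place. In this case we call $f$ *good*. Indeed, the parameters come from a local system on $X$ [Laf2], whose irreducible constituents are pure [Laf1].

**(B)** If $\theta_j(f)\ne0$, it is a Hecke eigenform, and
$$c(\theta_jf)=\chi\otimes\big(c(f)\oplus S_{2j-m}\big)\quad(2j\ge m-1),$$
$$c(f)=\big(\chi\otimes c(\theta_jf)\big)\oplus S_{m-2j-2}\quad(2j\le m-1).$$
Here $S_{-1}$ is empty. This is the unramified theta correspondence [MVW, Ch. 3 and 5], [Ku]. In particular, $\theta_j(f)=0$ if $f$ is good and $2j<m-2$.

**(C)** Put $\varphi_j=q^{d_j/2}\theta_j(f)$, with the classical sign. Its constant term along the parabolic with Levi $GL_i\times G_{j-i}$ is $\chi(\det)|\det|^{m/2}\boxtimes\varphi_{j-i}$. For $m$ odd, the cover of $GL_i$ is split by the Weil index. This is the tower property [R]. In the mixed model, the terms indexed by nonzero isotropic subspaces of $V$ integrate to constant terms of $f$, and so vanish.

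We also need a growth estimate. For $W\in\mathcal U$ one has $\dim H^0(M\otimes W)\le m\sum\lambda_i+O(1)$, in the notation of 3.3. So every function $f$ supported on $\mathcal U$ satisfies
$$|\theta_j(f)(M)|^2\le q^{\,m\sum\lambda_i+O(1)}\|f\|^2 . \tag{10}$$

The bundles $M$ of type $\lambda$ have total mass at most $q^{-\sum(2j-2i+2)\lambda_i+O(1)}$, as one sees by counting reductions to the corresponding parabolic. Moreover,
$$\sum_i\big(m-(2j-2i+2)\big)\lambda_i=-\sum_i i\,(2j-m+1-i)\,\gamma_i . \tag{11}$$

We draw two conclusions.

First let $j=m$. All the numbers $i(2j-m+1-i)$ are positive. So $\|\theta_m(f)\|\le q^{O(1)}\|f\|$, and the norm of $\theta_m(f)$ outside a sufficiently large fixed $\mathcal M$ is $o(\|f\|)$.

Next let $2j>m$ and let $f$ be good. By (B) and the function version of (3), $\gamma_i$ is bounded on the support of $\theta_j(f)$ for $i>j-m/2+1$. For the other $i$ one has $2j-m+1-i>0$. Hence
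$$\sum_M\frac{|\theta_j(f)(M)|\;q^{\frac m2\sum\lambda_i}}{|\mathrm{Aut}\,M|}<\infty . \tag{12}$$
In particular, $\theta_j(f)$ is square integrable.

**6.3 Proposition 3.** *If $2n>m$, then uniformly in the good eigenform $f$,*
$$\|\theta_n(f)\|^2\le\big(1+O(q^{-1/4})\big)\,\|\theta_{n+1}(f)\|^2 .$$

*Proof.* Assume $\varphi_n\ne0$. In this proof we multiply the measure on $\widetilde{\mathrm{Bun}}_{G_j}(\mathbb F_q)$ by $q^{-d_j}$, so that $\|\varphi_j\|$ equals the former norm of $\theta_j(f)$. Let $\zeta$ be the zeta function of $X$ and $L(s)$ the standard $L$-function of $f$. Put
$$s_0=n+1-\tfrac m2\ \ge\tfrac32,\qquad v=(2n+1)(g-1),$$
$$\kappa=\lim_{s\to1}(1-q^{1-s})\zeta(s)=\frac{q^{1-g}\,|\mathrm{Pic}^0(X)(\mathbb F_q)|}{q-1}.$$
By (A), the Euler product for $L(s)$ converges absolutely for $\operatorname{Re}s>5/4$. Also $L(s)=1+O(q^{-1/4})$ for real $s\ge3/2$.

**Step 1.** *Eisenstein series.*

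Let $P_1\subset G_{j+1}$ be the stabilizer of a line. Consider the Eisenstein series induced from $\chi|\cdot|^s\boxtimes\varphi_j$:
$$E_j(s)(M)=\sum_{A\subset M}\chi(A_0)\,q^{(s+j+1)\deg A_0}\,\varphi_j(A^\perp/A).$$
The sum is over line subbundles, and $A_0=A\otimes\mathcal E^{-1}$. It is a rational function of $q^{-s}$, with a denominator independent of $M$. For $m$ even see [BL]. For $m$ odd every $\varphi_j$ is square integrable, by (12), (B) and (C), so [MW, VI.2] applies.

There are three Bruhat cells for $P_1$. By (B), (C) and the Gindikin–Karpelevich formula (see [Ga] for the cover), the constant term of $E_j(s)$ along $P_1$, at a point with $\deg A_0=a$, is
$$\chi(A_0)\,q^{(j+1)a}\Big(q^{sa}\varphi_j+q^{-sa}c_j(s)\varphi_j+q^{(m/2-j)a}c_j'(s)E_{j-1}(s)\Big). \tag{13}$$
The last term is absent if $j=0$ or $\varphi_{j-1}=0$. Up to constants of absolute value one,
$$c'_j(s)=q^{1-g}\frac{\zeta(s+j-\frac m2)}{\zeta(s+j-\frac m2+1)},$$
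$$c_j(s)=q^{(2j+1)(1-g)}\,\frac{L(s)}{L(s+1)}\,\frac{\zeta(s-j+\frac m2)}{\zeta(s+j-\frac m2+1)}\,z(s).$$
Here $z(s)=1$ for $m$ even, and $z(s)=\zeta(2s)/\zeta(2s+1)$ for $m$ odd.

**Step 2.** *The residue.*

By (C), the forms $\varphi_j$ have nonzero cuspidal components only along Levi subgroups $GL_1^r\times G_{j'}$. The same then holds for the Laurent coefficients of $E_j(s)$. Every proper standard parabolic of this type lies in $P_1$. So a linear combination of these forms is cuspidal as soon as its constant term along $P_1$ vanishes [MW, I.3]. On the other hand, Laurent coefficients of $E_j(s)$ are orthogonal to cusp forms. Hence the poles of $E_j(s)$ are detected by (13).

Recall that $\varphi_j\ne0$ forces $2j\ge m-2$. So every $c'_j$ that occurs is regular at $s_0$, and so is $c_j$ for $j<n$. By induction, $E_j(s)$ is regular at $s_0$ for $j<n$. For $j=n$ there is a simple pole, coming from $\zeta(s-n+m/2)$. Put
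$$\mathcal R=\lim_{s\to s_0}(1-q^{s_0-s})E_n(s),\qquad c=\lim_{s\to s_0}(1-q^{s_0-s})c_n(s).$$

Since $n+1-s_0=m/2$, the forms $\mathcal R$ and $c\,\varphi_{n+1}$ have the same constant term along $P_1$. Their difference is cuspidal, hence orthogonal to $\mathcal R$. Using $\zeta(s)\ge1$ for real $s>1$, we get
$$\|\mathcal R\|\le|c|\,\|\varphi_{n+1}\|,\qquad |c|\le q^{-v}\kappa\left|\frac{L(s_0)}{L(s_0+1)}\right| . \tag{14}$$

**Step 3.** *Unfolding.*

Write $E_n(s)=\sum_aq^{(s+n+1)a}E^a$. For given $A$ with $\deg A_0=a$ and given $A^\perp/A$, the symplectic extensions have total mass $q^{v-(2n+2)a}$. Also $d_{n+1}-d_n=g-1+2v$. So (C) gives
$$\langle E^a,\varphi_{n+1}\rangle=q^{-v}\kappa\,q^{-(s_0+n+1)a}\|\varphi_n\|^2 . \tag{15}$$
The unfolded sum converges absolutely by (10) and (12), because $\dim H^0(M)\le\dim H^0(A^\perp/A)+O(1)$ for fixed $a$.

Choose a Laurent polynomial $h(s)$ in $q^{-s}$ with $h(s_0)=1$ that cancels all other poles of $E_n$ in $\operatorname{Re}s\ge0$, modulo $2\pi i/\log q$. The mean of $h(s)E_n(s)$ over a circle $\operatorname{Re}s\gg0$ is a finite combination of the $E^a$. By (15), its scalar product with $\varphi_{n+1}$ is $q^{-v}\kappa\|\varphi_n\|^2$.

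Move the circle to $\operatorname{Re}s=0$. The mean becomes $\mathcal R$ plus a wave packet induced from the square integrable form $\varphi_n$. Such a wave packet lies in $L^2$ and is orthogonal to the discrete spectrum [MW, VI.2]. Therefore
$$q^{-v}\kappa\|\varphi_n\|^2=\langle\mathcal R,\varphi_{n+1}\rangle\le|c|\,\|\varphi_{n+1}\|^2 .$$
The bound on $c$ in (14) finishes the proof. $\square$

## 7. The range $2n>m$

**7.1** Let $K$ be a cuspidal perverse sheaf, pure of weight zero, with trace function $f$. Decompose $f=\sum f_\iota$ according to the discriminant and the Hecke eigenvalues. Let $f^{\rm good}$ be the sum of the good terms.

By Lemma 5, $\|f-f^{\rm good}\|$ is negligible. By (10),
$$\|\theta_j(f)-\theta_j(f^{\rm good})\|_{\mathcal M}\ \text{ is negligible for all } j \text{ and } \mathcal M. \tag{16}$$

If $2n<m-2$, then $\theta_n(f^{\rm good})=0$ by (B). Since $F_n(K)$ is pure, (9) and (16) give $F_n(K)=0$. This completes the proof of Theorem 2.

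Now let $2j>m$ and let $f_\iota$ be good. The eigenvalues prescribed by (B) for $\theta_j(f_\iota)$ differ from those prescribed for any other index. Indeed, their absolute values show that $f_\iota$ is good. The unique largest eigenvalue $\chi(x)q_x^{j-m/2}$ then determines $\chi$, and the remaining eigenvalues determine $c(f_\iota)$. In particular, the lifts of the good terms are mutually orthogonal. So Proposition 3 holds with $f^{\rm good}$ in place of an eigenform.

**7.2** *Proof of Theorem 1(b).* We may assume $m/2<n<m$. We argue by descending induction on $n$.

**Step 1.** *Perversity.*

By (16), Proposition 3 and the estimates for $\theta_m$ in 6.2,
$$\|\theta_n(f)\|_{\mathcal M}\le(1+o(1))\|\theta_m(f^{\rm good})\|+o(1)=\|\theta_m(f)\|_{\mathcal M'}+o(1). \tag{17}$$
Here $\mathcal M$ is arbitrary, and $\mathcal M'$ is a sufficiently large fixed open substack of finite type.

Let $K$ be irreducible. By case (a) and (9), the right side of (17) has upper limit $1$. Since $F_n(K)$ is pure, (9) shows that it lies in perverse degrees $\le0$, and that ${}^pH^0F_n(K)$ is irreducible or zero.

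The same applies to $\mathbb DK$ and $\mathbb DK\otimes\sigma$. By (2) and Proposition 1, $\mathbb DF_n(K)$ also lies in degrees $\le0$. So $F_n(K)$ is an irreducible perverse sheaf or zero.

**Step 2.** *Nonvanishing.*

Suppose $F_n(K)=0$. By the separation of eigenvalues in 7.1, $\theta_n(f_\iota)=0$ for every good $f_\iota$. The trace of $\sigma$ depends only on the discriminant. So (16) and (9), applied to $K\otimes\sigma$, give $F_n(K\otimes\sigma)=0$.

By (3), the lifts $F_j(K)$ and $F_j(K\otimes\sigma)$ vanish for all $j\le n$. By (3) again, $F_{n+1}(K)$ vanishes wherever some $\gamma_i$ is large. Thus it vanishes outside an open substack of finite type.

By induction $F_{n+1}(K)$ is a nonzero perverse sheaf, and it is pure. So Lemma 5 applies to it. The function $\theta_{n+1}(f^{\rm good})$ is a sum of eigencomponents of its trace function. By (B), each of them has a Satake eigenvalue of absolute value $q^{n+1-m/2}$ at $x_0$. So $\|\theta_{n+1}(f^{\rm good})\|$ is negligible. Now (16) and (9) give $F_{n+1}(K)=0$, a contradiction.

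**Step 3.** *Injectivity.*

Let $K_1\not\simeq K_2$ be irreducible, and apply (17) to $K_1\oplus K_2$. By case (a), the square of the right side has upper limit $2$. If $F_n(K_1)\simeq F_n(K_2)$, then by (9) the square of the left side has upper limit $4$ for large $\mathcal M$. This is impossible. $\square$

**7.3** Two examples show the limits of Theorem 1.

*The inequality must be strict.* Take $m=2$, $n=1$ and $g\ge1$. Let $Y\to X$ be a connected étale double cover. The orthogonal bundles with discriminant $Y$ contain no isotropic subbundle, so every sheaf on their finitely many components is cuspidal.

If $\beta:L^2\to\mathcal O$ has $2e$ simple zeros, the points of $\pi^{-1}(\beta)$ with this discriminant correspond to lifts of $\operatorname{div}\beta$ to $Y$, modulo the involution. There are $2^{2e-1}$ of them.

Take $e$ large with $\chi(L^*)$ even, so that $\epsilon$ comes from $\mathcal N$. Let $K$ be the constant perverse sheaf on a component over which $\pi$ has generic degree greater than one for infinitely many such $e$. Generically $\Psi(K)$ has a proper direct summand of rank one, so it is reducible.

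On the other hand, over a given open substack of finite type and for large $e$, the fibres of $\mathcal P\to\mathrm{Bun}_{G_1}$ are open in projective bundles over the Picard variety. They are connected, so the pullback of a given irreducible perverse sheaf is irreducible for large $e$. By (2), $F_1(K)$ is not an irreducible perverse sheaf.

*Cuspidality cannot be dropped.* Take $m=2$ and any $n$. Let $K$ be the constant perverse sheaf on the component of bundles $R\oplus R^{-1}$ with $\deg R=1$. This component is a component of the Picard stack, and we may include it in $\mathcal U$. By (2), the fibre of $F_n(K)$ at $(L\otimes\Omega)\oplus L^*$ is a shift of its cohomology with compact supports. That cohomology is unbounded.
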